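\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{op}{Open Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\,d\mathcal H^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal thermal insulation of all the decay modes of a planar body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar body $\Omega$ is coated with a mass $m$ of insulator, distributed in an arbitrary way, and loses heat by convection with coefficient $\beta$. We minimize its $k$-th decay rate $\lambda_k$ with respect to both the shape and the coating. For every body, every coating, every $k$ and every $\beta\in(0,+\infty]$ we prove that
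\[
\frac1{\lambda_k}\le \frac1{2\beta}\sqrt{\frac{|\Omega|}{\pi k}}+\frac{m+12|\Omega|}{4\pi k},
\]
where the coefficients of $1/\beta$ and of $m$ are optimal. When $\beta^2|\Omega|/k$ is below an absolute constant we solve the problem exactly, for every mass: the only minimizers are $k$ equal discs with a uniform coating. This condition is optimal up to the value of the constant. We also extend the Berezin--Li--Yau inequality, with its sharp constant, to insulated bodies. The proofs rest on an isoperimetric inequality for orthonormal functions.
\end{abstract}

\section{Introduction}

How long a body keeps its heat depends on its shape and on where the available insulator is placed, and the two choices interact. The mathematical theory of thin coatings goes back to \cite{bcf,acbu}; see \cite{cnt} for a recent survey. Della Pietra, Nitsch, Scala and Trombetti \cite{dnst} treated the case in which heat leaves by convection, with coefficient $\beta>0$. They showed that a thin layer of profile $h$ around $\Omega\subset\R^n$ is described in the limit by the energy
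\[
\int_\Omega|\nabla v|^2dx+\int_{\de\Omega}\frac{\beta v^2}{1+\beta h}\,d\mathcal H^{n-1}.
\]
The value $\beta=+\infty$ gives the older conduction model. For a stationary source they found the best profile of given mass $m=\int_{\de\Omega}h$. In the conduction model with constant source they proved that the uniformly coated ball has the largest heat content.

Once the source is switched off, the temperature is a superposition of modes decaying like $e^{-\lambda_kt}$. Here $\lambda_k=\lambda_k(\Omega,h)$ is the $k$-th eigenvalue of
\begin{equation}\label{pde}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega\\[.1cm]
\big(\frac1\beta+h\big)\dfrac{\de u}{\de\nu}+u=0&\text{on }\de\Omega.
\end{cases}
\end{equation}
The counterpart for cooling of the question studied in \cite{dnst} is therefore the following.

\begin{op}\label{op1}
Given $|\Omega|$, $m$, $\beta$ and $k$, how small can $\lambda_k(\Omega,h)$ be, and which body and coating are optimal?
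\end{op}

For $k=1$ and $\beta=+\infty$ this was asked by Bucur, Buttazzo and Nitsch \cite{bbn1,bbn2}. They noticed that for $n\ge3$ the infimum is zero, because all the insulator can be spent on a tiny ball. The same example works for every $k$ and $\beta$, so the problem is a planar one. They also discovered that, when $m$ is small, the best coating of a disc is not uniform. Della Pietra and Oliva \cite{do} proved that this symmetry breaking persists for large finite $\beta$ and disappears for small $\beta$. When the shape varies too, Huang, Li and Li \cite{hll} proved that in the conduction model the disc is a local minimizer above the symmetry breaking threshold. Local results for thick layers are in \cite{cv}. All these works concern $k=1$.

For a bare body ($h=0$) the disc minimizes $\lambda_1$ \cite{bossel,daners}, and two equal discs minimize $\lambda_2$ \cite{kennedy}. Unions of $k$ equal discs were proposed as minimizers for small $\beta$ in \cite{afk}, and the analogous statement for unions of rectangles is proved in \cite{fk}. The coating brings a difficulty of a different kind. The boundary coefficient is now an unknown, and $h$ is controlled only in $L^1$. Moreover, the plane is the critical dimension: an arbitrarily small disc carrying a mass $m'$ has a mode with $\lambda\le4\pi/m'$. Slow modes can thus concentrate at any scale, and they satisfy no uniform $L^\infty$ bound.

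Our first result is an estimate which holds with no restriction on $\Omega\subset\R^2$, $h$, $\beta$ or $k$:
\begin{equation}\label{intro1}
\frac1{\lambda_k}\le\frac{k}{\lambda_1+\dots+\lambda_k}\le\frac1{2\beta}\sqrt{\frac{|\Omega|}{\pi k}}+\frac{m}{4\pi k}+\frac{3|\Omega|}{\pi k}.
\end{equation}
Convection, coating and body appear as three resistances in series. The first two constants are optimal, and \eqref{intro1} gives the infimum in Open Problem \ref{op1} up to a factor $24$ for all values of the parameters.

Our second result solves Open Problem \ref{op1} exactly when
\begin{equation}\label{biot}
\beta^2|\Omega|\le c_0\,k,
\end{equation}
where $c_0>0$ is an absolute constant. Whatever the mass $m$, the only minimizers of $\lambda_k$, and of $\lambda_1+\dots+\lambda_k$, are $k$ equal discs with a uniform coating. For each finite $\beta$ this covers all but finitely many $k$. For small $\beta^2|\Omega|$ it covers all $k$, including $k=1$. A condition like \eqref{biot} is necessary for such a statement. We have not computed $c_0$, and we do not identify the minimizers when \eqref{biot} fails.

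Our third result is sharp in the remaining term of \eqref{intro1}. With an absolute constant $C$,
\begin{equation}\label{intro3}
\lambda_1+\dots+\lambda_k\ge\frac{2\pi k^2}{|\Omega|+C\,\big(m+Per(\Omega)/\beta\big)}.
\end{equation}
For $\beta=+\infty$ and $m\to0$ this is the planar Berezin--Li--Yau inequality \cite{berezin,liyau}.

The common source of these results is an inequality for functions $u_1,\dots,u_k\in H^1(\Omega)$ which are orthonormal in $L^2(\Omega)$:
\begin{equation}\label{intro2}
2\sqrt\pi\,k\le\int_{\de\Omega}\Big(\sum_{j=1}^ku_j^2\Big)^{1/2}\dH+\sqrt{12}\int_\Omega\Big(\sum_{j=1}^k|\nabla u_j|^2\Big)^{1/2}dx.
\end{equation}
It is a boundary inequality in the spirit of Lieb and Thirring \cite{lt}. For one constant function it is the isoperimetric inequality. For every $k$, equality holds for the normalized indicator functions of $k$ disjoint discs of arbitrary radii.

Our proof of \eqref{intro2} is a nonlinear version of the classical derivation of the isoperimetric inequality from the Ahlfors--Beurling estimate \cite{ab50,gk}. Three more known ideas enter the analysis of the minimum. From \cite{lot} we take the grouping of points according to the direction of the vector $(u_1,\dots,u_k)$. We compare a set with its subsets, as in \cite{bucur,nahon}, and we use a level set argument of the type introduced in \cite{bossel,daners}.

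Section \ref{sec:2} fixes the notation, and Section \ref{sec:3} contains the proof of \eqref{intro2}. In Section \ref{sec:4} we find the optimal bodies and coatings under \eqref{biot}. The estimates \eqref{intro1} and \eqref{intro3} are proved in Section \ref{sec:5}, which does not depend on Section \ref{sec:4}.

\section{Setting of the problem}\label{sec:2}

Throughout, $\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary, not necessarily connected. We fix $m>0$ and $\beta\in(0,+\infty]$, and we write
\[
\ell=\frac1\beta,\qquad \mathcal H_m(\de\Omega)=\Big\{h\in L^1(\de\Omega):\ h\ge0,\ \int_{\de\Omega}h\dH=m\Big\}.
\]
For $h\in\mathcal H_m(\de\Omega)$, the numbers $\lambda_1(\Omega,h)\le\lambda_2(\Omega,h)\le\dots$ are the eigenvalues in $L^2(\Omega)$ of the closed form
\[
\int_\Omega|\nabla v|^2dx+\int_{\de\Omega}\frac{v^2}{\ell+h}\dH .
\]
Its domain is the set of $v\in H^1(\Omega)$ for which it is finite, with the convention $0/0=0$.

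The reference configuration consists of $k$ discs with disjoint closures, of radius $r$ and with constant coating $h_0$, where
\begin{equation}\label{rh}
\pi r^2k=|\Omega|,\qquad 2\pi r h_0k=m.
\end{equation}
Its first $k$ eigenvalues are all equal to $\lambda^*:=\lambda_1(B_r,h_0)$. Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_1$. The product formula for $J_1$ gives
\begin{equation}\label{W}
W(\alpha,\rho):=\frac{\rho\,J_0(\sqrt\alpha\rho)}{\sqrt\alpha\,J_1(\sqrt\alpha\rho)}=\frac2\alpha-\rho^2\varphi(\alpha\rho^2),\qquad\varphi(z)=\sum_{i\ge1}\frac2{j_i^2-z}.
\end{equation}
The function $\varphi$ is analytic, increasing and convex on $[0,j_1^2)$, with $\varphi(0)=1/4$. For $J_0(\sqrt{\lambda^*}|x|)$, the boundary condition in \eqref{pde} reads $W(\lambda^*,r)=r(\ell+h_0)$. In particular
\begin{equation}\label{discs}
\frac1{\lambda^*}\ge\frac r2\Big(\ell+h_0+\frac r4\Big)=\frac1{2\beta}\sqrt{\frac{|\Omega|}{\pi k}}+\frac{m+|\Omega|/2}{4\pi k}.
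\end{equation}
Dilating $\Omega$, $\ell$ and $h$ by a factor $t$ multiplies $|\Omega|$ and $m$ by $t^2$, and the eigenvalues by $t^{-2}$. We may therefore take $r=1$ whenever convenient.

We call a map $U\colon E\to\R^N$ \emph{admissible} on a set $E$ if
\begin{equation}\label{adm}
\int_E(e\cdot U)^2dx\le\pi\quad\text{for every unit vector }e\in\R^N.
\end{equation}
This property passes to subsets of $E$. The main example is $U=\sqrt\pi\,(u_1,\dots,u_k)$, where $u_1,\dots,u_k$ are orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$. In that case
\begin{equation}\label{trace}
\int_\Omega|U|^2dx=\pi k,\qquad \int_\Omega|\nabla U|^2dx+\int_{\de\Omega}\frac{|U|^2}{\ell+h}\dH=\pi\sum_{j=1}^k\lambda_j(\Omega,h).
\end{equation}
Matrices always carry the Hilbert--Schmidt norm.

We call $U$ \emph{regular} if it is smooth on $\R^2$ and vanishes nowhere. For a regular map we put
\[
s=|U|,\qquad\theta=U/|U|,\qquad\text{so that}\qquad|\nabla U|^2=|\nabla s|^2+s^2|\nabla\theta|^2.
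\]

\begin{rem}\label{approx}
Let $U\in H^1(\Omega;\R^N)$ be admissible on $\Omega$, and choose $V_i\in C^\infty(\R^2;\R^N)$ converging to $U$ in $H^1(\Omega)$. The Gram matrices converge. Hence, for suitable $t_i\to1$, the regular maps $U_i=t_i(V_i,1/i)$, with values in $\R^{N+1}$, are admissible on $\Omega$. They converge to $(U,0)$ in $H^1(\Omega)$ and in $L^2(\de\Omega)$. Since $\nabla U=0$ a.e.\ on $\{U=0\}$, we also have $|U_i|\to|U|$ strongly in $H^1(\Omega)$.
\end{rem}

For a set $E$ of finite perimeter, $\de^*E$ is the reduced boundary and $E^{(1)}$ the set of points of density one. We use the isoperimetric inequality, the coarea formula and the rules for the reduced boundary of an intersection as given in \cite{maggi}. The letter $C$ and the symbol $O(\cdot)$ always refer to absolute constants. In particular these do not depend on $\Omega$, $k$, $N$, $m$ or $\beta$.

\section{An isoperimetric inequality for orthonormal functions}\label{sec:3}

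For $\tau\ge0$ let $g(s)=(s^2-\tau^2)_+$. The function $g(s)/s$, taken to be $0$ at $s=0$, is Lipschitz continuous. Inequality \eqref{intro2} is the case $\tau=0$, $U=\sqrt\pi(u_1,\dots,u_k)$ of the following theorem.

\begin{theorem}\label{iso}
If $U\in H^1(\Omega;\R^N)$ is admissible on $\Omega$ and $\tau\ge0$, then
\[
2\int_\Omega g(|U|)\,dx\le\int_{\de\Omega}\frac{g(|U|)}{|U|}\dH+\sqrt{12}\int_{\{|U|\ge\tau\}}|\nabla U|\,dx.
\]
\end{theorem}

We prove a more flexible statement, in which the boundary constant improves if the directions of $U$ are spread out. Theorem \ref{iso} follows by taking $\Phi(t)=t^2$ and $\kappa=L=1$, and using Remark \ref{approx}.

\begin{prop}\label{kernel}
Let $E$ be a bounded set of finite perimeter, and let $U$ be regular and admissible on $E$. Let $0<\kappa\le1\le L$, and let $\Phi\colon[-1,1]\to[0,1]$ be a $C^1$ function such that
\[
\Phi(1)=1,\qquad|\Phi'(t)|\le2L|t|,\qquad\int_Es^2\,\Phi(e\cdot\theta)\,dx\le\pi\kappa\quad\text{for all unit vectors }e.
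\]
Then, for every $\tau\ge0$,
\[
2\int_Eg(s)\,dx\le\sqrt\kappa\int_{\de^*E}\frac{g(s)}s\dH+\sqrt{12}\,L\int_{E\cap\{s\ge\tau\}}|\nabla U|\,dx.
\]
\end{prop}

\begin{proof}
\textit{Step 1: two potential estimates.} Let $K(z)=z/|z|^2$. For $0\le f\in L^1\cap L^\infty(\R^2)$ and $x\in\R^2$,
\begin{equation}\label{AB}
\Big|\int f(y)K(x-y)\,dy\Big|\le\sqrt{\pi\|f\|_1\|f\|_\infty},\qquad\int\frac{f(y)}{|x-y|}\,dy\le2\sqrt{\pi\|f\|_1\|f\|_\infty}.
\end{equation}
The first inequality is the estimate of Ahlfors and Beurling. For a unit vector $\omega$, the positive superlevel sets of $\omega\cdot K$ are discs with the origin on their boundary, and the integral of $\omega\cdot K$ over such a disc of radius $\rho$ is $\pi\rho$. It remains to apply the bathtub principle with $\pi\rho^2\|f\|_\infty=\|f\|_1$. The second inequality follows in the same way, using centred discs.

\medskip\noindent\textit{Step 2: an integral identity.} Set $t(x,y)=\theta(x)\cdot\theta(y)$ and
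\[
F(x,y)=g\big(\min\{s(x),s(y)\}\big)\,\Phi\big(t(x,y)\big),\qquad X(x)=\int_EF(x,y)K(x-y)\,dy.
\]
The function $F$ is locally Lipschitz, and $F(x,x)=g(s(x))$. Let $K_\eps(z)=z/(|z|^2+\eps^2)$. The function $\dv K_\eps$ is $2\pi$ times an approximate identity. We apply the divergence theorem on $E$ to $x\mapsto F(x,y)K_\eps(x-y)$, integrate over $y\in E$, and let $\eps\to0$. As $|K_\eps|\le|K|\in L^1_{\rm loc}$, we obtain
\begin{equation}\label{identity}
2\pi\int_Eg(s)\,dx=\int_{\de^*E}X\cdot\nu\dH-\int_E\int_E\nabla_xF(x,y)\cdot K(x-y)\,dy\,dx.
\end{equation}

\medskip\noindent\textit{Step 3: the boundary term.} Fix $x$, and write $s=s(x)$ and $s'=s(y)$. Since $g(s)/s^2$ is nondecreasing,
\[
0\le F(x,y)\le g(s)\min\Big\{1,\frac{s'^2}{s^2}\Big\}\Phi(t).
\]
Hence $F(x,\cdot)\le g(s)$ and $\int_EF(x,y)\,dy\le\pi\kappa g(s)/s^2$. By \eqref{AB},
\begin{equation}\label{bX}
|X(x)|\le\pi\sqrt\kappa\,\frac{g(s)}s.
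\end{equation}

\medskip\noindent\textit{Step 4: the volume term.} For a.e.\ $(x,y)$,
\[
\nabla_xF=2s\nabla s\;\mathbf 1_{\{\tau<s<s'\}}\Phi(t)+g(\min\{s,s'\})\,\Phi'(t)\,\nabla_xt,\qquad\nabla_xt=\nabla\theta(x)^T\theta(y).
\]
Both terms vanish if $s<\tau$. The function $y\mapsto\mathbf 1_{\{s<s'\}}\Phi(t)$ is at most $1$, and its integral over $E$ is at most $\pi\kappa/s^2$. By \eqref{AB}, the first term contributes at most $2\pi|\nabla s(x)|$ to the inner integral in \eqref{identity}.

Let $f(y)$ be the modulus of the second term. The derivatives of $\theta$ are orthogonal to $\theta$, so $|\nabla_xt|\le|\nabla\theta(x)|\sqrt{1-t^2}$. Therefore
\[
f(y)\le2Ls^2|t|\sqrt{1-t^2}\,|\nabla\theta(x)|\le Ls^2|\nabla\theta(x)|.
\]
Using $g(\min\{s,s'\})\le s'^2$, the Cauchy--Schwarz inequality and \eqref{adm}, we also have
\[
\int_Ef\,dy\le2L\int_E|\theta(x)\cdot U(y)|\,\big|\nabla\theta(x)^TU(y)\big|\,dy\le2\pi L|\nabla\theta(x)|.
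\]
By \eqref{AB}, the second term contributes at most $2\sqrt2\,\pi Ls|\nabla\theta(x)|$. Finally,
\[
2|\nabla s|+2\sqrt2\,Ls|\nabla\theta|\le\sqrt{12}\,L|\nabla U|.
\]
Inserting these bounds and \eqref{bX} in \eqref{identity} proves the proposition.
\end{proof}

\section{Analysis of the minimum}\label{sec:4}

We now identify the optimal bodies and coatings.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $k\ge1$ and $\beta^2|\Omega|\le c_0k$. Then, for every $m>0$ and every $h\in\mathcal H_m(\de\Omega)$,
\[
\lambda_k(\Omega,h)\ge\frac1k\sum_{j=1}^k\lambda_j(\Omega,h)\ge\lambda_1(B_r,h_0),
\]
where $r$ and $h_0$ are given by \eqref{rh}. Either of the first two quantities equals the third if and only if $\Omega$ is a union of $k$ disjoint discs of radius $r$ and $h=h_0$ a.e.
\end{theorem}

\begin{rem}
The hypothesis is optimal up to the value of $c_0$. By \cite[Theorem 4.1]{do} and scaling, if $\beta r$ exceeds an absolute constant and the mass is small, the uniform coating does not minimize $\lambda_1(B_r,\cdot)$. Then $k$ copies of a better coated disc violate the conclusion.
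\end{rem}

\begin{rem}
Convection is essential: for $\beta=+\infty$ and $k\ge2$, equal discs are not optimal for any $m$. Indeed, by \eqref{W}, a uniformly coated disc of area $V$ has first eigenvalue $\lambda$ when it carries the mass $4\pi/\lambda-2V\varphi(\lambda V/\pi)$. This is strictly concave in $V$. Making two of the areas slightly different, with $\lambda$ fixed, thus saves some insulator, which can then be used to lower $\lambda_k$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

We take $r=1$, so that $|\Omega|=\pi k$ and $m=2\pi kh_0$. The hypothesis then says that $\ell$ is larger than an absolute constant, which we shall increase finitely many times. No assumption is made on $h_0$.

We first choose Lagrange multipliers. Write $\lambda=\lambda^*$, so that $W(\lambda,1)=\ell+h_0$ and $\lambda\le2/\ell$. Define $a>0$, $\Lambda$, $\mu$ and $c$ by
\begin{equation}\label{mult}
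\begin{aligned}
&\frac1{2a^2}=\frac2{\lambda^2}+\varphi'(\lambda),&\qquad&\Lambda=a^2\big(\ell+2\varphi(\lambda)+2\lambda\varphi'(\lambda)\big),\\
&\mu=\lambda+2a^2h_0+\Lambda,&&c=a\ell.
\end{aligned}
\end{equation}
Then $2a\le\lambda=2a+O(a^3)$. Since $h_0=2/\lambda-\varphi(\lambda)-\ell$, we get
\begin{equation}\label{sizes}
0<c\le1,\qquad\Lambda=ac+O(a^2),\qquad\mu=a(4-c)+O(a^2)\le5a.
\end{equation}
Note that $a\ge ac=a^2\ell$. Hence errors of order $a^2$ are small compared with both $a$ and $ac$. For instance, since $c(4-c)\le3$,
\begin{equation}\label{eps0}
\eps_0:=\Lambda-a^2-\frac{\mu c^2}4\ge\frac{ac}4-Ca^2>0.
\end{equation}

Minimizing with respect to the thickness leads to the boundary law
\begin{equation}\label{Theta}
\Theta(s)=\min_{h\ge0}\Big(\frac{s^2}{\ell+h}+a^2h\Big)=
\begin{cases}as^2/c&\text{if }0\le s\le c,\\ a(2s-c)&\text{if }s\ge c.\end{cases}
\end{equation}
The minimum is attained only at $h=(s/a-\ell)_+$, which is the form of the optimal profile found in \cite{dnst}. We have $0\le\Theta'\le2a$ and $a(2s-c)\le\Theta(s)\le2as$. For $v\ge0$ we set
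\[
\mathcal J_0(v,E)=\int_E\big(|\nabla v|^2+\Lambda-\mu v^2\big)dx+\int_{\de^*E}\Theta(v)\dH.
\]
We begin with the case of a single function.

\begin{prop}\label{scalar}
Let $E$ be a bounded set of finite perimeter and $v$ a smooth function on $\R^2$, or let $E$ be a bounded Lipschitz open set and $v\in H^1(E)$. If $v\ge0$ and $\int_Ev^2dx\le\pi$, then $\mathcal J_0(v,E)\ge0$. If equality holds and $|E|>0$, then $E$ is a disc of radius $1$ up to a null set, and $v\ge a(\ell+h_0)$ a.e.\ in $E$.
\end{prop}

\begin{proof}
Let $|E|=\pi R^2>0$, and let $v^*$ be the symmetric decreasing rearrangement of $v|_E$ on $B_R$. The function
\[
Y(\rho)=\frac1{2\pi\rho}\int_{B_\rho}v^*dx,\qquad Y(0)=0,
\]
is continuous on $[0,R]$ and at most $1/2$, by the Cauchy--Schwarz inequality. Let $\alpha$ be the largest number in $(0,\mu]$ such that $\alpha Y\le a$ on $[0,R]$.

\medskip\noindent\textit{Step 1: reduction to radial functions.} Define $\rho(t)$ by $\pi\rho(t)^2=|E\cap\{v>t\}|$, and put
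\[
\eta(t)=\alpha Y(\rho(t))\,\frac{\Theta'(t)}{2a}\le\min\Big\{\alpha Y(\rho(t)),\frac{\Theta'(t)}2\Big\}.
\]
The gradient of $v$ vanishes a.e.\ on each level set, and $\rho(v^*(x))=|x|$ outside the level sets of $v^*$ of positive measure. Hence
\[
\int_E|\nabla v|^2\ge2\int_E\eta(v)|\nabla v|-\int_{E\cap\{\nabla v\ne0\}}\eta(v)^2\ge2\int_E\eta(v)|\nabla v|-\int_{B_R}\alpha^2Y(|x|)^2.
\]
Moreover,
\[
\int_{\de^*E}\Theta(v)\dH\ge2\int_0^\infty\eta(t)\,\mathcal H^1(\de^*E\cap\{v>t\})\,dt.
\]
By the coarea formula, the isoperimetric inequality and Fubini's theorem,
\begin{equation}\label{levels}
\begin{aligned}
2\int_E\eta(v)|\nabla v|\,dx+\int_{\de^*E}\Theta(v)\dH&\ge2\int_0^\infty\eta(t)\,Per(E\cap\{v>t\})\,dt\\
&\ge4\pi\int_0^\infty\eta(t)\rho(t)\,dt=\frac\alpha a\int_{B_R}v^*\Theta(v^*)\,dx.
\end{aligned}
\end{equation}
Using $\Theta(s)\ge a(2s-c)$, $\alpha\le\mu$ and $\int_E v^2\le\pi$, we arrive at
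\begin{equation}\label{radial}
\mathcal J_0(v,E)\ge\pi(\alpha-\mu)+\int_{B_R}\big(\alpha v^{*2}-\alpha cv^*-\alpha^2Y^2+\Lambda\big)dx.
\end{equation}
By \eqref{eps0} the integrand is at least $\eps_0$. So if $\alpha=\mu$, then $\mathcal J_0(v,E)>0$.

Suppose from now on that $\alpha<\mu$. Then $\alpha Y(\rho)=a$ for some $\rho\in(0,R]$, and therefore $\alpha\ge2a$. From \eqref{radial},
\begin{equation}\label{radial2}
\mathcal J_0(v,E)\ge\pi\big(\alpha-\mu-2ac\rho+\Lambda\rho^2\big)+I+\eps_0|B_R\setminus B_\rho|,
\end{equation}
where $I=\int_{B_\rho}(\alpha v^{*2}-\alpha^2Y^2)\,dx$.

\medskip\noindent\textit{Step 2: the case $\rho\ge2$.} The Cauchy--Schwarz inequality gives $I\ge4\pi a^2/\alpha-\pi a^2\rho^2$. As $\alpha+4a^2/\alpha\ge4a$, \eqref{radial2} and \eqref{sizes} yield
\[
\mathcal J_0(v,E)\ge\pi ac(\rho-1)^2-Ca^2\rho^2>0.
\]

\medskip\noindent\textit{Step 3: the case $\rho<2$.} Let $w$ be the multiple of $J_0(\sqrt\alpha|x|)$ with $\de w/\de\nu=-a$ on $\de B_\rho$. Its boundary value is $aW(\alpha,\rho)/\rho$. The radial field $Z=\alpha Y(|x|)\,x/|x|+\nabla w$ vanishes on $\de B_\rho$ and satisfies $\dv Z=\alpha(v^*-w)$. We expand $I$ around $w$. The mixed term is $2\int_{B_\rho}\dv(wZ)=0$, so
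\[
I=2\pi a^2W(\alpha,\rho)+\int_{B_\rho}\big(\alpha(v^*-w)^2-|Z|^2\big)dx.
\]
By the divergence theorem on $B_{|x|}$ and the Cauchy--Schwarz inequality,
\[
|Z(x)|^2\le\frac{\alpha^2}{4\pi}\int_{B_\rho}(v^*-w)^2dx.
\]
Since $\alpha$ is small, \eqref{radial2} gives
\begin{equation}\label{radial3}
\mathcal J_0(v,E)\ge\pi G(\alpha,\rho)+\frac\alpha2\int_{B_\rho}(v^*-w)^2dx+\eps_0|B_R\setminus B_\rho|,
\end{equation}
where
\[
G(\alpha,\rho)=\alpha-\mu+2a^2\big(W(\alpha,\rho)-\ell\rho\big)+\Lambda\rho^2.
\]
The definitions \eqref{mult} say precisely that $G$ and its gradient vanish at $(\lambda,1)$. In the variables $(y,\rho)=(\alpha/a,\rho)\in[2,5]\times[0,2]$ we have
\[
G=\Big[a\Big(y+\frac4y\Big)+\Lambda\rho^2-2ac\rho-\mu\Big]-2a^2\rho^2\varphi(ay\rho^2).
\]
The Hessian of the bracket is at least $a^2\ell/C$ times the identity, while that of the last term is $O(a^2)$. Thus $G$ is strictly convex on this rectangle, which contains $(\lambda/a,1)$. It follows that $G\ge0$, with equality only when $\alpha=\lambda$ and $\rho=1$. Hence $\mathcal J_0(v,E)\ge0$.

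If equality holds, \eqref{radial3} forces $\alpha=\lambda$, $R=\rho=1$ and $v^*=w$. So $v\ge aW(\lambda,1)=a(\ell+h_0)$ a.e.\ in $E$. For $0<t<a(\ell+h_0)$ we have $\eta(t)>0$, and $E\cap\{v>t\}=E$ up to a null set. Equality in \eqref{levels} then shows that $E$ is a disc.
\end{proof}

If $\int_Ev^2>\pi$, we can apply the proposition to the multiple of $v$ whose squared norm is $\pi$. Since $\Theta$ is increasing, in all cases
\begin{equation}\label{excess}
\mathcal J_0(v,E)\ge-\mu\Big(\int_Ev^2dx-\pi\Big)_+.
\end{equation}

Now let $U$ be regular and admissible on $\Omega$. For $E\subset\Omega$ we put
\[
M(E)=\frac1\pi\int_Es^2dx,\qquad D(E)=\int_Es^2|\nabla\theta|^2dx,
\]
and, if $E$ has finite perimeter,
\[
\mathcal J(E)=\mathcal J_0(s,E)+\frac12D(E).
\]
For a unit vector $e$ let $Q(e,t)=\{x\in\Omega:|\theta(x)-e|<t\}$. On this set $e\cdot\theta>1-t^2/2$. We fix $\delta=1/60$. Then \eqref{adm} gives
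\begin{equation}\label{cap}
M\big(Q(e,15\delta)\big)\le\Big(\frac{32}{31}\Big)^2<\frac98.
\end{equation}
We say that $S\subset\Omega$ is \emph{light} if $M(S\cap Q(e,\delta))\le9/16$ for every unit vector $e$. Light sets have a definite positive energy.

\begin{lemma}\label{light}
If $S\subset\Omega$ is light and has finite perimeter, then
\[
\mathcal J(S)\ge\frac1{400}\int_S\big(as^2+a^2\ell\big)dx.
\]
\end{lemma}

\begin{proof}
Let $\psi(s)=(4-c)s^2-0.99\,c$. We first check that
\begin{equation}\label{psi}
\frac{a\,\psi(s)_+}{2s}\le\frac65\,\Theta(s).
\end{equation}
If $\psi(s)>0$, then $s^2\ge c/5$. Since $c\le1$, this implies $s\ge c/3$, and so $\Theta(s)\ge as/3$. Using $s+1/s\ge2$, we get
\[
\frac{a\,\psi(s)}{2s}\le a(2s-c)+\frac{ac}{200s}\le\Theta(s)+\frac{as}{40},
\]
which gives \eqref{psi}.

Fix once and for all a $C^1$ function $\Phi$ with values in $[0,1]$, such that $\Phi(1)=1$ and $\Phi(t)=0$ for $t\le1-\delta^2/2$. Proposition \ref{kernel} applies to $S$ with $\kappa=9/16$ and an absolute constant $L$. We take $\tau^2=0.99\,c/(4-c)$ and multiply by $a(4-c)/2$. In view of \eqref{psi},
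\[
a\int_S\psi(s)_+\,dx\le\frac9{10}\int_{\de^*S}\Theta(s)\dH+Ca\int_S|\nabla U|\,dx.
\]
Since $\frac{10}9\psi_+\ge1.005\,\psi$, Young's inequality gives
\[
\frac12\int_S|\nabla U|^2dx+\int_{\de^*S}\Theta(s)\dH\ge\int_S\big(1.005\,a\,\psi(s)-Ca^2\big)dx.
\]
We add $\int_S(\Lambda-\mu s^2)$ and use \eqref{sizes}, to find
\[
\mathcal J(S)\ge\int_S\big(0.005\,(as^2+ac)-Ca^2(s^2+1)\big)dx.
\]
As $a\ge ac=a^2\ell$ and $\ell$ is large, the lemma follows.
\end{proof}

\begin{prop}\label{vector}
If $U$ is regular and admissible on $\Omega$, then $\mathcal J(\Omega)\ge0$.
\end{prop}

\begin{proof}
The weight $\Theta(s)$ is continuous and positive on $\R^2$. By the direct method, $\mathcal J$ has a minimizer $A$ among the subsets of $\Omega$ of finite perimeter. It is enough to prove that $\mathcal J(A)\ge0$. By Lemma \ref{light} we may assume that $A$ is not light.

\medskip\noindent\textit{Step 1: a Poincar\'e inequality on $A$.} We show that, if $f\ge0$ is locally Lipschitz on $\R^2$ and $A\cap\{f>0\}$ is light, then
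\begin{equation}\label{poinc}
\int_Af^2\big(as^2+a^2\ell\big)dx\le\frac C\ell\int_As^2|\nabla f|^2dx.
\end{equation}
For a.e.\ $t>0$ the light set $S_t=A\cap\{f^2>t\}$ has finite perimeter, and
\[
\mathcal J(S_t)+\mathcal J(A\setminus S_t)\le\mathcal J(A)+2\int_{A^{(1)}\cap\{f^2=t\}}\Theta(s)\dH.
\]
By minimality $\mathcal J(A\setminus S_t)\ge\mathcal J(A)$. We apply Lemma \ref{light}, use $\Theta(s)\le2as$, and integrate in $t$. The coarea formula gives
\[
\frac1{400}\int_Af^2\big(as^2+a^2\ell\big)\le8a\int_Asf|\nabla f|\le\frac8{\sqrt\ell}\Big(\int_Af^2a^2\ell\Big)^{1/2}\Big(\int_As^2|\nabla f|^2\Big)^{1/2}.
\]
This proves \eqref{poinc}.

\medskip\noindent\textit{Step 2: splitting $A$.} Call a unit vector $e$ \emph{heavy} if $M(A\cap Q(e,\delta))>9/16$. Let $e_1,\dots,e_p$ be a maximal family of heavy vectors at mutual distances at least $2\delta$. The family is finite because the sets $Q(e_i,\delta)$ are disjoint. By \eqref{cap}, in fact $|e_i-e_j|>14\delta$ for $i\neq j$. By maximality, if $e$ is heavy then $Q(e,\delta)\subset Q(e_i,3\delta)$ for some $i$.

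Put $d=\min_i|\theta-e_i|$. By the last observation, $A\cap\{d>3\delta\}$ is light. We apply \eqref{poinc} to $f=\min\{1,(d-3\delta)_+/\delta\}$. For $A'=A\cap\{d\ge4\delta\}$ we get
\begin{equation}\label{rest}
\int_{A'}\big(as^2+a^2\ell\big)dx\le\frac C\ell D(A).
\end{equation}
By the coarea formula we can choose $t\in(4\delta,5\delta)$ such that the sets $A_i=A\cap Q(e_i,t)$ have finite perimeter, $\mathcal H^1(\de^*A\cap\{d=t\})=0$, and
\[
\int_{A^{(1)}\cap\{d=t\}}\Theta(s)\dH\le\frac{2a}\delta\int_{A'}s|\nabla\theta|\,dx\le\frac2\delta\big(a^2|A'|\big)^{1/2}D(A)^{1/2}\le\frac C\ell D(A).
\]
The part of $A$ outside the sets $A_i$ lies in $A'$. Its only negative contribution to $\mathcal J_0$ comes from the term $-\mu s^2\ge-5as^2$, which is controlled by \eqref{rest}. Consequently
\begin{equation}\label{split}
\mathcal J_0(s,A)\ge\sum_{i=1}^p\mathcal J_0(s,A_i)-\frac C\ell D(A).
\end{equation}

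\medskip\noindent\textit{Step 3: the norm of $U$ on each piece.} The sets $A_i^+=A\cap Q(e_i,6\delta)$ are disjoint, and $0<M(A_i^+)<9/8$. Fix $i$. For $j=1,\dots,N$, let $z_j$ be a median of the coordinate $\theta_j$ on $A_i^+$, with respect to the measure $s^2dx$. Then $z_j^2$ is at most twice the mean of $\theta_j^2$. So $z=(z_1,\dots,z_N)$ satisfies $|z|^2\le2$.

Let $\zeta=\min\{1,(6\delta-|\theta-e_i|)_+/\delta\}$, which equals $1$ on $A_i$, and let $f_j^\pm=\zeta\,(\theta_j-z_j)_\pm$. We have $M(A\cap\{f_j^\pm>0\})\le9/16$, so these sets are light. Moreover, a.e.\ in $A$,
\[
\sum_{j,\pm}|\nabla f_j^\pm|^2\le2\zeta^2|\nabla\theta|^2+2|\theta-z|^2|\nabla\zeta|^2\le C|\nabla\theta|^2\,\mathbf 1_{A_i^+}.
\]
Summing \eqref{poinc} over these functions gives
\[
a\int_{A_i}s^2|\theta-z|^2dx\le\frac C\ell D(A_i^+).
\]
Choose a unit vector $e$ with $z\in\R e$. Then
\[
s^2-(e\cdot U)^2=s^2\dist(\theta,\R e)^2\le s^2|\theta-z|^2.
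\]
By \eqref{adm}, $\int_{A_i}s^2-\pi\le\int_{A_i}s^2|\theta-z|^2$. Hence \eqref{excess} yields
\[
\mathcal J_0(s,A_i)\ge-\frac C\ell D(A_i^+).
\]
Together with \eqref{split}, this shows that $\mathcal J(A)\ge(\frac12-\frac C\ell)D(A)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be as in \eqref{trace}, and put
\[
D=\int_\Omega\big(|\nabla U|^2-|\nabla|U||^2\big)dx\ge0.
\]
By Proposition \ref{vector} and Remark \ref{approx}, $\mathcal J_0(|U|,\Omega)+D/2\ge0$. Using \eqref{trace}, \eqref{Theta} and then \eqref{mult}, we find
\begin{equation}\label{final}
\pi\sum_{j=1}^k\lambda_j(\Omega,h)\ge\mathcal J_0(|U|,\Omega)+D+\pi k\big(\mu-\Lambda-2a^2h_0\big)\ge\frac D2+\pi k\lambda.
\end{equation}
This is the required inequality, and the reference configuration gives equality.

Conversely, suppose that equality holds. Then $D=0$ and $\mathcal J_0(|U|,\Omega)=0$. Moreover $h$ realizes the minimum in \eqref{Theta}, that is, $h=(|U|/a-\ell)_+$ a.e.\ on $\de\Omega$.

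Since $D=0$, the direction of $U$ is locally constant where $U\ne0$. Eigenfunctions are analytic in $\Omega$. Therefore, on each component $E$ of $\Omega$, the map $U$ takes values in a fixed line, and \eqref{adm} gives $\int_E|U|^2\le\pi$. So Proposition \ref{scalar} applies to every component, and it holds with equality on each of them. It follows that $\Omega$ consists of unit discs, necessarily $k$ of them, and that $|U|\ge a(\ell+h_0)$. Thus $h\ge h_0$ a.e., and the mass constraint forces $h=h_0$.
\end{proof}

\section{Sharp estimates for the decay rates}\label{sec:5}

In this section $\beta\in(0,+\infty]$, $m>0$, $h\in\mathcal H_m(\de\Omega)$ and $k\ge1$ are arbitrary.

\begin{theorem}\label{universal}
The decay rates satisfy
\[
\frac1{\lambda_k(\Omega,h)}\le\frac k{\sum_{j=1}^k\lambda_j(\Omega,h)}\le\frac1{2\beta}\sqrt{\frac{|\Omega|}{\pi k}}+\frac{m+12|\Omega|}{4\pi k}.
\]
For each $k$, neither the coefficient of $1/\beta$ nor that of $m$ can be lowered.
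\end{theorem}

\begin{proof}
Take $r=1$. In this proof we set $a=1/(\ell+h_0+6)$ and $c=a\ell\in[0,1)$. We have to show that $\sum_{j\le k}\lambda_j\ge2ak$.

Let $\tau^2=c/(4-c)$. Since $s+1/s\ge2$ and $2as\le s^2/(\ell+h)+a^2(\ell+h)$, we have
\[
\frac{a(4-c)}2\,\frac{g(s)}s=\frac a2\Big((4-c)s-\frac cs\Big)_+\le\big(2as-a^2\ell\big)_+\le\frac{s^2}{\ell+h}+a^2h.
\]
We apply Theorem \ref{iso} to the map $U$ in \eqref{trace}, multiply by $a(4-c)/2\le2a$, and use $2a\sqrt{12}\,|\nabla U|\le|\nabla U|^2+12a^2$. This gives
\[
a\int_\Omega\big((4-c)|U|^2-c\big)dx\le\pi\sum_{j=1}^k\lambda_j+a^2\big(m+12|\Omega|\big).
\]
The left-hand side equals $\pi k(4a-2a^2\ell)$, and $m+12|\Omega|=2\pi k(h_0+6)$. Hence
\[
\frac1k\sum_{j=1}^k\lambda_j\ge4a-2a^2(\ell+h_0+6)=2a.
\]
The optimality of the two coefficients follows from \eqref{discs}, letting $\beta\to0$ or $m\to+\infty$.
\end{proof}

Comparing with \eqref{discs}, we see that the infimum of $\lambda_k$ in Open Problem \ref{op1} always lies between $\lambda^*/24$ and $\lambda^*$. Its ratio to $\lambda^*$ tends to $1$ as $m/|\Omega|\to+\infty$, uniformly in $k$ and $\beta$.

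The next theorem gives the optimal coefficient of the area.

\begin{theorem}\label{bly}
There is an absolute constant $C$ such that
\[
\sum_{j=1}^k\lambda_j(\Omega,h)\ge\frac{2\pi k^2}{|\Omega|+C\big(m+Per(\Omega)/\beta\big)}.
\]
\end{theorem}

\begin{proof}
In this proof $U=(u_1,\dots,u_k)$, where $u_1,\dots,u_k\in H^1(\Omega)$ are any functions orthonormal in $L^2(\Omega)$, extended by zero to $\R^2$. The distributional gradient of $U$ is $G+\Gamma$, where $G=\mathbf 1_\Omega\nabla U$ and $\Gamma$ is a measure on $\de\Omega$ of total variation
\[
b=\int_{\de\Omega}|U|\dH.
\]
With the unitary Fourier transform, $\hat G=i\hat U\otimes\xi-\hat\Gamma$. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$.

\medskip\noindent\emph{Claim 1.} We have
\[
\int_{|\xi|>16}|\hat U|^2d\xi\le\frac14\int_{|\xi|>8}|\hat G|^2d\xi+Cb.
\]
Fix a smooth radial function $q$ with values in $[0,1]$, equal to $1$ for $|\xi|\le8$ and to $0$ for $|\xi|\ge16$. Let $V$, $G'$, $\Gamma'$ be obtained from $U$, $G$, $\Gamma$ by applying the Fourier multiplier $(1-q(\xi))e^{-\eps|\xi|^2}$, with $\eps>0$. The map $V$ is smooth, tends to zero at infinity, and is admissible on $\R^2$. Moreover
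\[
\nabla V=G'+\Gamma',\qquad\|G'\|^2\le\int_{|\xi|>8}|\hat G|^2d\xi,\qquad\|\Gamma'\|_{L^1}\le Cb.
\]
Given $\tau>0$, we apply Theorem \ref{iso} to $V$ on a disc outside which $|V|<\tau$, so that the boundary term vanishes. Since $|\{|V|\ge\tau\}|\le\|V\|^2/\tau^2$,
\[
\int_{\{|V|>2\tau\}}|V|^2dx\le\frac43\int\big(|V|^2-\tau^2\big)_+dx\le\frac C\tau\|G'\|\,\|V\|+Cb.
\]
On the other hand $V=TG'+T\Gamma'$, where $T$ is the operator with symbol $-i\xi(1-q(2\xi))/|\xi|^2$. This symbol is bounded by $1/4$. The kernel of $T$ is integrable, being $O(1/|x|)$ at the origin and rapidly decreasing at infinity. Therefore
\[
\int_{\{|V|\le2\tau\}}|V|^2dx\le\|TG'\|\,\|V\|+2\tau\|T\Gamma'\|_{L^1}\le\frac14\|G'\|\,\|V\|+C\tau b.
\]
Choosing for $\tau$ a large absolute constant, we get $\|V\|^2\le\frac12\|G'\|\,\|V\|+Cb$. Hence $\|V\|^2\le\frac14\|G'\|^2+Cb$, and the claim follows as $\eps\to0$.

\medskip\noindent\emph{Claim 2.} For every $z>0$,
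\begin{equation}\label{claim2}
zk\le\int_\Omega|\nabla U|^2dx+\frac{z^2|\Omega|}{8\pi}+Czb.
\end{equation}
Dilations which preserve the $L^2$ norm leave $b$ unchanged, so we may take $z=1$. Let $\omega(\xi)$ be $1$ for $|\xi|\le8$, $1/2$ for $8<|\xi|\le16$, and $0$ elsewhere. Let $H\in L^2(\R^2;\R^2)$ be the convolution kernel with symbol $i\xi\omega(\xi)$. Bessel's inequality gives $|H*U|\le\|H\|$ at every point. Expanding $|\hat G|^2$ and dropping $|\hat\Gamma|^2$, we find
\[
\int\omega|\hat G|^2d\xi\ge\int\omega|\xi|^2|\hat U|^2d\xi-2\int|H*U|\,d|\Gamma|\ge\int\omega|\xi|^2|\hat U|^2d\xi-Cb.
\]
We add Claim 1 and obtain
\[
\|G\|^2+Cb\ge\int\min\{|\xi|^2,1\}\,|\hat U|^2d\xi=k-\int\big(1-|\xi|^2\big)_+|\hat U|^2d\xi.
\]
As in \cite{liyau}, Bessel's inequality also gives $|\hat U|^2\le|\Omega|/(4\pi^2)$. So the last integral is at most $|\Omega|/(8\pi)$, and \eqref{claim2} follows.

\medskip
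We now take for $u_j$ the eigenfunctions. By Young's inequality,
\[
Czb\le\int_{\de\Omega}\frac{|U|^2}{\ell+h}\dH+\frac{C^2z^2}4\big(m+\ell\,Per(\Omega)\big).
\]
Inserting this in \eqref{claim2} and optimizing in $z$ completes the proof.
\end{proof}

\begin{rem}
Let $\beta=+\infty$. Place all the insulator on $k_2$ discs of negligible area, and use the rest of the area for one bare disc. By Weyl's law, for large $k_1$ the sum of the first $k=k_1+k_2$ eigenvalues is at most $(2\pi+o(1))k_1^2/|\Omega|+4\pi k_2^2/m$. Optimizing in $k_1$ and $k_2$ gives
\[
\limsup_{k\to\infty}\ \frac1{k^2}\inf_{\Omega,h}\sum_{j=1}^k\lambda_j(\Omega,h)\le\frac{4\pi}{2|\Omega|+m},
\]
where the area and the mass are fixed. In particular the coefficient of $|\Omega|$ in Theorem \ref{bly} is optimal. Theorems \ref{universal} and \ref{bly} give lower bounds of the same form, with denominators $12|\Omega|+m$ and $2|\Omega|+Cm$. We do not know whether the two optimal coefficients can hold at the same time.
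\end{rem}

\end{document}
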